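\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gSp}{\mathbf{Sp}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ov}{\overline}
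\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Intersections with $E\times{}$CM curves]{A short proof of finiteness for intersections with $E\times{}$CM curves in $\cA_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daw and Orr proved that a Hodge generic curve in $\cA_2$, defined over $\Qbar$, meets the $E\times{}$CM special curves in finitely many points, provided that it reaches the zero-dimensional stratum of the Baily--Borel boundary. A recent preprint of OpenAI removes the boundary condition. We give a shorter proof, which also needs no boundary condition.

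The height bound comes directly from the ampleness of the Hodge bundle on the curve. The point counting is applied to a linear equation in the period matrix, and uses no functional transcendence beyond the Zariski density of monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Write $\cA_2$ for the coarse moduli variety of principally polarised abelian surfaces, and $A_s$ for the surface attached to a point $s$. Call an irreducible algebraic curve $V\subset\cA_2$ \defterm{Hodge generic} if no proper special subvariety contains it. Two curves in a threefold are not expected to meet, and according to the Zilber--Pink conjecture only finitely many points of such a $V$ lie on special curves.

The generic endomorphism algebra along a special curve is one of the following:
\begin{enumerate}
\item a quaternion division algebra over $\bQ$;
\item the matrix algebra $\mathrm{M}_2(\bQ)$;
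\item the product of $\bQ$ and an imaginary quadratic field.
\end{enumerate}
Curves of the third kind were named $E\times{}$CM curves by Daw and Orr \cite{DO21}, who studied them by the Pila--Zannier method. That method asks for a lower bound for Galois orbits and for an upper bound for the heights of parameters describing the special curves. In this article we give a short proof of each, and a direct way of combining them. The resulting finiteness theorem is known, and our contribution is the proof.

\subsection{Statement of main theorems}

Throughout, $\Sigma\subset\cA_2(\bC)$ is the set of those $s$ for which $A_s$ is isogenous to the product of an elliptic curve with complex multiplication (CM) and an elliptic curve without CM.

\begin{theorem}\label{main}
If $V\subset\cA_2$ is a Hodge generic curve defined over $\Qbar$, then $V\cap\Sigma$ is finite.
\end{theorem}

This contains \cite[Theorem~1.1]{DO21}, which assumes in addition that the closure of $V$ meets the zero-dimensional stratum of the Baily--Borel boundary.

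We deduce Theorem~\ref{main} from two estimates. By an \defterm{elliptic curve of degree~$n$} in $A_s$ we mean a one-dimensional abelian subvariety on which the polarisation of $A_s$ induces $n$ times the principal polarisation. If $s\in\Sigma$, then $A_s$ contains exactly one CM elliptic curve $E$. Writing $n$ for its degree and $D=\abs{\disc\End(E)}$, we define the \defterm{complexity} of $s$ to be
\[ \Delta(s)=\max\{n^2,D\}. \]

\begin{theorem}\label{count}
Let $V\subset\cA_2$ be a Hodge generic curve over $\bC$. For every $\epsilon>0$ there is a constant $c$ such that, for all $T\geq1$,
\[ \#\{s\in V\cap\Sigma:\Delta(s)\leq T\}\leq c\,T^\epsilon. \]
\end{theorem}

The second estimate concerns the stable Faltings height $h_F$. It involves no hypothesis of complex multiplication.

\begin{theorem}\label{height}
Let $V\subset\cA_2$ be a Hodge generic curve defined over $\Qbar$. There are a positive integer $m$ and a constant $c$ such that, for every $s\in V(\Qbar)$ and every elliptic curve $E\subset A_s$ of degree $n$,
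\[ h_F(A_s)\leq m\bigl(h_F(E)+\tfrac12\log n\bigr)+c. \]
\end{theorem}

\subsection{Previous results}

The proof in \cite{DO21} has two halves. The first, \cite[Theorem~1.2]{DO21}, shows that large Galois orbits imply finiteness. It follows Daw and Ren \cite{DR18}, and so rests on the Ax--Schanuel theorem \cite{MPT19}. It also uses height bounds for pre-special points and for Siegel sets, expansion in congruence quotients, and the Galois action on special subvarieties. The second half obtains large Galois orbits by extending Andr\'e's G-function height bound \cite[Ch.~X]{And89} to abelian surfaces, and this is where the boundary condition enters. Under the same condition, Daw and Orr later completed the treatment of all three kinds of special curve \cite{DO23}. The points with two CM factors, which $\Sigma$ omits, are covered by the Andr\'e--Oort theorem of Pila and Tsimerman \cite{PT13}.

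Theorem~\ref{main} without a boundary condition is due to OpenAI \cite{Ope26a}, and this is the work closest to ours. By analysing degenerations in integral toroidal charts, it bounds the height of the non-CM factor by $O(n\sqrt D)$. This bound is linear in $n$, so the usual isogeny estimate is not enough to exploit it. The period theorem is therefore applied to an auxiliary threefold with a weighted polarisation, which produces the power $n^{4/3}$. The proof ends by invoking \cite[Theorem~1.2]{DO21}. The other special curves are treated in \cite{Ope26b} and a companion paper. We know the more recent preprint \cite{Ope26c} only by its title, and make no comparison with it.

Our argument replaces both halves of these proofs and depends on no result of \cite{DO21}, \cite{DR18} or \cite{Ope26a}. It shares with them some general tools: o-minimal point counting, the Masser--W\"ustholz isogeny theorem, Siegel's class number bound and the compactification of Faltings and Chai. Beyond these and textbook material, we quote only the normality theorem for monodromy groups and Hartshorne's criterion for ampleness. We do not treat the conditional generalisation to other Shimura varieties in \cite[Theorem~1.6]{DO21}.

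Several ideas come from elsewhere. The positivity of the Hodge bundle goes back to Griffiths \cite{Gri70} and Fujita \cite{Fuj78}. Lemma~\ref{ample} is an instance of Fujita's decomposition (see \cite{CD17}), for which we include a direct proof. Comparing Arakelov degrees of tangent spaces is familiar from Bost's method of slopes \cite{Bos96}. Habegger and Pila \cite{HP12} obtained large Galois orbits by inserting a logarithmic height bound into an isogeny estimate, as we do. Proposition~\ref{param} resembles an estimate of Masser and Zannier for endomorphisms \cite{MZ20}. We are not aware of an earlier appearance of Theorem~\ref{height}.

\subsection{Strategy}

A non-zero homomorphism from $\bC^2/(\bZ^2+\tau\bZ^2)$ to a CM elliptic curve gives a relation $\tau u=w$ in which $u$ and $w$ have imaginary quadratic entries. The heights of $u$ and $w$ can be read off from the norm of the homomorphism. Each such relation defines a line in the three-dimensional space of symmetric matrices. A one-parameter algebraic family of lines lies in an algebraic surface, and monodromy prevents the period matrices of $V$ from lying in a surface. With point counting, this proves Theorem~\ref{count}.

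Monodromy also forces the Hodge bundle $\omega$ to be ample on a compactified cover of~$V$. Hence $\Sym^m\omega\otimes(\det\omega)^{-1}$ is generated by finitely many bounded sections, for some~$m$. One of them has non-zero restriction to a given elliptic curve in a fibre, and the product formula then yields Theorem~\ref{height}. Because that bound is logarithmic in $n$, any polynomial isogeny estimate turns it into a lower bound for Galois orbits.

\subsection{Outline of paper}

Section~\ref{sec:pre} fixes notation and records the consequence of monodromy which both estimates use. Section~\ref{sec:param} bounds the parameters $u$ and $w$, and section~\ref{sec:count} deduces Theorem~\ref{count}. Theorem~\ref{height} is proved in section~\ref{sec:height} and Theorem~\ref{main} in section~\ref{sec:galois}.

\section{Preliminaries}\label{sec:pre}

We fix a Hodge generic curve $V$, which we may assume to be closed in $\cA_2$. We regard $\Qbar$ as a subfield of $\bC$. Implied constants depend only on $V$ and on auxiliary data fixed along with it.

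\subsection{Period matrices}\label{sec:periods}

Let $\cM\cong\bC^3$ be the space of symmetric complex $2\times2$ matrices. For $\tau\in\cM$ write $Y=\im\tau$. Let $\cH_2\subset\cM$ be the set on which $Y$ is positive definite, and let $\pi\colon\cH_2\to\cA_2(\bC)$ be the uniformisation, so that
\[ A_{\pi(\tau)}=\bC^2/(\bZ^2+\tau\bZ^2). \]
The polarisation defines Hermitian norms on the Lie algebra and on its dual:
\begin{equation}\label{eq:norms}
\norm{z}^2=\bar z^{\,t}Y^{-1}z,\qquad \norm{z\mapsto u^tz}^2=\bar u^{\,t}Yu.
\end{equation}
An elliptic curve always carries the norms given by its own principal polarisation, for which the analogous formulae hold.

Let $\iota\colon E\to A_s$ be the inclusion of an elliptic curve of degree $n$. Then $d\iota$ multiplies norms by $\sqrt n$. Dualising $\iota$ and using the two principal polarisations, we get $\iota^\dag\colon A_s\to E$ with $\iota^\dag\iota=[n]$. The kernel of $\iota^\dag$ is the elliptic curve $(A_s/E)^\vee$. The derivative of $\iota^\dag$ is adjoint to $d\iota$, so it too has operator norm $\sqrt n$.

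Let $\cF\subset\cH_2$ be Siegel's closed fundamental domain. Its points satisfy
\begin{equation}\label{eq:reduced}
\abs{\re\tau_{ij}}\leq\tfrac12,\qquad 2\abs{Y_{12}}\leq Y_{11},\qquad \tfrac{\sqrt3}{2}\leq Y_{11}\leq Y_{22}.
\end{equation}
By Peterzil and Starchenko \cite{PS13}, the restriction of $\pi$ to $\cF$ is definable in the o-minimal structure $\bR_{\mathrm{an},\exp}$.

\subsection{Monodromy}

Consider a polarised abelian scheme over a smooth connected complex variety. The normality theorem of Deligne and Andr\'e \cite[Theorem~1]{And92} says that the identity component of the Zariski closure of its monodromy group is a normal subgroup of the derived group of its generic Mumford--Tate group. We need the following standard consequence.

\begin{lemma}\label{dense}
Every uncountable subset of $\pi^{-1}(V)$ is Zariski dense in $\cM$.
\end{lemma}

\begin{proof}
Let $V'$ be the normalisation of a component of the preimage of $V$ in the moduli space of level $3$. Let $U$ be the universal cover of $V'$ and $p\colon U\to\cH_2$ a period map. Then $p(U)$ is stable under the monodromy group $\Gamma\subset\gSp_4(\bZ)$.

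The group $\Gamma$ is infinite. Otherwise $p$ would descend to a finite cover of $V'$, and would be constant because $\cH_2$ is isomorphic to a bounded domain. As $V$ is Hodge generic, the generic Mumford--Tate group has derived group $\gSp_4$, which is almost simple. So the normality theorem shows that $\Gamma$ is Zariski dense in $\gSp_4$. Now $\gSp_4(\bC)$ acts transitively on the Lagrangian Grassmannian, in which $\cM$ is Zariski open. Therefore $\gamma p(U)$ is Zariski dense in $\cM$ for every $\gamma\in\gSp_4(\bZ)$.

These countably many sets cover $\pi^{-1}(V)$. If a polynomial $P$ vanishes on an uncountable subset of $\pi^{-1}(V)$, then for some $\gamma$ the holomorphic function $P\circ\gamma p$ has uncountably many zeros on the connected Riemann surface $U$. It thus vanishes identically, and $P=0$.
\end{proof}

\subsection{Heights}

For $x\in\bR$, let $\rH_2(x)$ be the least $H$ such that $x$ is a root of a non-zero polynomial of degree at most $2$ with integer coefficients in $[-H,H]$, or $\infty$ if there is no such polynomial. For a real or complex vector, we take the maximum over the real and imaginary parts of the entries.

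Let $K$ be a number field and $M$ an invertible $\cO_K$-module with a Hermitian norm at each embedding $\sigma\colon K\to\bC$. Its normalised Arakelov degree is
\begin{equation}\label{eq:degree}
\widehat{\deg}\,M=\frac{1}{[K:\bQ]}\Bigl(\log\#(M/\cO_K\phi)-\sum_\sigma\log\norm{\phi}_\sigma\Bigr),\qquad 0\neq\phi\in M.
\end{equation}
This is independent of $\phi$ by the product formula, and is additive in tensor products. For a principally polarised abelian variety $A/K$ with semistable reduction, let $\omega_A$ be the module of invariant $1$-forms on its N\'eron model, with the norms~\eqref{eq:norms}. Then $h_F(A)=\widehat{\deg}\det\omega_A$. The other usual normalisations of $h_F$ differ from this one by constants depending only on $\dim A$.

\section{Complexity and parameter height bounds}\label{sec:param}

Let $s\in\Sigma$. The two isogeny factors of $A_s$ are not isogenous to each other, so $A_s$ contains exactly two elliptic curves: a curve $E$ with CM and a curve $E'$ without. As before, $n$ is the degree of $E$ and $D=\abs{\disc\End(E)}$. The following fact also appears in \cite[section~3]{DO21} and \cite[section~3]{Ope26a}.

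\begin{lemma}\label{minimal}
The least degree of an isogeny from a product of two elliptic curves to $A_s$ is $n^2$.
\end{lemma}

\begin{proof}
Such an isogeny maps one factor onto $E$ and the other onto $E'$, so it factors through the addition map $E\times E'\to A_s$. Since $\Hom(E',E)=0$, the elliptic curve $\ker\iota^\dag$ equals $E'$. Hence $E\cap E'=\ker(\iota^\dag\iota)=E[n]$, and the addition map has degree~$n^2$.
\end{proof}

By the reduction theory of binary quadratic forms, $E\cong\bC/\Lambda$, where $\Lambda=\bZ+\theta\bZ$, the point $\theta$ lies in the standard fundamental domain for $\mathbf{SL}_2(\bZ)$, and
\begin{equation}\label{eq:theta}
\theta=\frac{b+i\sqrt D}{2a},\qquad a,b\in\bZ,\quad 1\leq a\leq\sqrt{D/3}.
\end{equation}
In particular, every non-zero element of $\Lambda$ has absolute value at least $1$.

\begin{proposition}\label{param}
If $\tau\in\cF$ and $s=\pi(\tau)\in\Sigma$, then there are $u,w\in\bC^2$ with
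\[ u\neq0,\qquad \tau u=w,\qquad \rH_2(u,w)\leq6\Delta(s)^3. \]
\end{proposition}

\begin{proof}
The homomorphism $\iota^\dag\colon\bC^2/(\bZ^2+\tau\bZ^2)\to\bC/\Lambda$ is induced by a non-zero linear form $z\mapsto u^tz$. It maps periods to periods, so $u$ and $w=\tau u$ lie in $\Lambda^2$. Its operator norm is $\sqrt n$, which by \eqref{eq:norms} means that $\bar u^{\,t}Yu=n\im\theta$. Since $u_j\in\Lambda$, we have $\abs{u_j}\leq\abs{u_j}^2$. Using \eqref{eq:reduced} and \eqref{eq:theta}, we obtain
\[ Y_{11}\abs{u_1}+Y_{22}\abs{u_2}\leq Y_{11}\abs{u_1}^2+Y_{22}\abs{u_2}^2\leq2\,\bar u^{\,t}Yu\leq n\sqrt D. \]
The inequalities \eqref{eq:reduced} also give $1\leq2Y_{jj}$ and $\abs{\tau_{ij}}\leq2Y_{jj}$. Hence every entry of $u$ and of $w$ has absolute value at most $2n\sqrt D$.

Let $x$ be the real or imaginary part of such an entry. By \eqref{eq:theta}, $4a^2x^2$ is an integer. Both this integer and $4a^2$ are at most $6n^2D^2\leq6\Delta(s)^3$, which bounds $\rH_2(x)$ as required.
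\end{proof}

\section{Proof of Theorem \ref{count}}\label{sec:count}

We use the Pila--Wilkie theorem \cite{PW06} in the following form, due to Habegger and Pila.

\begin{theorem}[{\cite[Corollary~7.2]{HP16}}]\label{pw}
Let $Z\subset\bR^p\times\bR^q$ be definable in $\bR_{\mathrm{an},\exp}$ and let $\epsilon>0$. There is a constant $c$ with the following property. Suppose that, for some $H\geq1$,
\[ \#\{z:(y,z)\in Z\text{ for some }y\text{ with }\rH_2(y)\leq H\}>cH^\epsilon. \]
Then there is a continuous path $[0,1]\to Z$ whose projection to $\bR^p$ is semialgebraic and whose projection to $\bR^q$ is non-constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{count}]
Consider the definable set
\[ Z=\{((u,w),\tau)\in\bC^4\times\cF:\ \pi(\tau)\in V,\ u\neq0,\ \tau u=w\}\subset\bR^8\times\bR^6. \]
By Proposition~\ref{param}, each $s\in V\cap\Sigma$ with $\Delta(s)\leq T$ gives a point of $Z$ with $\rH_2(u,w)\leq6T^3$, and distinct points $s$ give distinct matrices $\tau$. In view of Theorem~\ref{pw}, applied with $\epsilon/3$, it suffices to show that $Z$ contains no path of the kind described there.

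Suppose that $((u(t),w(t)),\tau(t))$ is such a path. The points $(u(t),w(t))$ form a semialgebraic set of real dimension at most $1$, so they lie in a complex algebraic set $W\subset\bC^4$ of dimension at most $1$. For $u\neq0$, the linear map $\cM\to\bC^2$ given by $\tau\mapsto\tau u$ is surjective, so its fibres are lines. Consequently the constructible set
\[ \{\tau\in\cM:\tau u=w\text{ for some }(u,w)\in W\text{ with }u\neq0\} \]
has dimension at most $2$. But it contains the image of the non-constant continuous path $\tau(t)$, which is an uncountable subset of $\pi^{-1}(V)$. This contradicts Lemma~\ref{dense}.
\end{proof}

\section{The height bound}\label{sec:height}

From now on $V$ is defined over $\Qbar$. In this section we prove Theorem~\ref{height}. We take the following facts from Faltings and Chai \cite{FC90}.
\begin{enumerate}
\item[(a)] The moduli stack of principally polarised abelian surfaces is open in a Deligne--Mumford stack $\ov{\cA_2}$, proper over $\bZ$, on which the universal family extends to a semiabelian scheme (Ch.~IV, Theorem~5.7). We write $\omega$ for its bundle of invariant $1$-forms, the \defterm{Hodge bundle}.
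\item[(b)] A positive power of $\det\omega$ is the pullback of an ample line bundle on the Baily--Borel compactification (Ch.~V, Theorem~2.3).
\item[(c)] The norm on $\det\omega$ has logarithmic singularities along the boundary (Ch.~V, 4.5). In particular, on a disc with coordinate $x$ which meets the boundary only at $x=0$, a holomorphic section of $\det\omega$ has norm bounded by a power of $\log(1/\abs x)$ as $x\to0$.
\end{enumerate}

Like any noetherian Deligne--Mumford stack, $\ov{\cA_2}$ admits a finite surjection from a scheme $\cX$ \cite[Th\'eor\`eme~16.6]{LMB00}. Choose an irreducible curve in $\cX_{\Qbar}$ which dominates $V$, and a number field $k$ over which this curve and $V$ are defined. Let $\cC$ be the normalisation of the closure of the curve in $\cX_{\cO_k}$. Then $\cC$ is proper over $\cO_k$, its generic fibre $\ov C$ is a smooth geometrically connected projective curve, and it carries a semiabelian scheme $\cG$. Away from a finite set of boundary points $S\subset\ov C$, the fibres of $\cG$ over $\ov C$ are principally polarised abelian surfaces. They define a finite surjection from $C=\ov C\setminus S$ to $V$.

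We again write $\omega$ for the Hodge bundle on $\cC$, and $\cL=\Lie\cG$ for its dual. Over a disc in $C(\bC)$, a choice of symplectic basis of homology trivialises $\cL$ and presents the fibres as $\bC^2/(\bZ^2+\tau\bZ^2)$, with $\tau$ holomorphic and non-constant. The entries of $Y$ are then harmonic functions. Both of the next two lemmas rest on this observation.

\begin{lemma}\label{growth}
Fix any embedding $k\to\bC$, and let $x$ be a local coordinate on $\ov C(\bC)$ centred at a point of $S$. As $x\to0$, a local holomorphic section of $\cL$ has bounded norm, and a local holomorphic section of $\omega$ has norm bounded by a power of $\log(1/\abs x)$.
\end{lemma}

\begin{proof}
The periods of the semiabelian variety $\cG_0$ span its Lie algebra over $\bC$. The exponential map $\cL\to\cG$ is a local biholomorphism, so each non-zero period of $\cG_0$ extends to a nowhere vanishing local section $\gamma$ of $\cL$ whose values are periods. For the first assertion it is therefore enough to bound $\norm\gamma$.

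Near any point $x\neq0$, choose the symplectic basis so that $\gamma$ is a multiple of its first member. Then $\gamma$ is a constant vector in $\bZ^2$, and \eqref{eq:norms} gives
\[ \norm\gamma^{-2}=\min\{\bar u^{\,t}Yu:u\in\bC^2,\ u^t\gamma=1\}. \]
Being locally a minimum of harmonic functions, the continuous positive function $\norm\gamma^{-2}$ is superharmonic on a punctured disc. By the minimum principle, it is bounded below near $0$ by its minimum on a small circle about $0$. Thus $\norm\gamma$ is bounded.

The second assertion follows from the first and from (c), because in rank two contraction is an isometry $\cL\otimes\det\omega\cong\omega$.
\end{proof}

\begin{lemma}\label{ample}
The vector bundle $\omega$ is ample on $\ov C_\bC$.
\end{lemma}

\begin{proof}
By Hartshorne's criterion \cite[Theorem~2.4]{Har71}, a vector bundle on a smooth projective complex curve is ample if all its non-zero quotient bundles have positive degree. We have $\deg\omega>0$ by (b). Suppose that some quotient line bundle of $\omega$ has degree at most $0$. Then $\cL$ has a line subbundle of degree at least $0$, and hence an invertible subsheaf of degree exactly $0$.

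A line bundle of degree $0$ on a compact Riemann surface is unitary flat. So this subsheaf has local holomorphic generators $\xi$ which differ on overlaps by constants of modulus $1$. Regarding them as sections of $\cL$, we get a well-defined function $f=\norm\xi^2$ on $C(\bC)$. It is not identically zero, and it is bounded by Lemma~\ref{growth}.

Work over a disc in $C(\bC)$, trivialised as above. For each $u\in\bC^2$, completing the square in $f=\bar\xi^{\,t}Y^{-1}\xi$ gives
\begin{equation}\label{eq:square}
f=g_u+\norm{\xi-Yu}^2,\qquad\text{where } g_u=2\re(\bar u^{\,t}\xi)-\bar u^{\,t}Yu.
\end{equation}
Each $g_u$ is harmonic, so $f=\max_u g_u$ is subharmonic. A bounded subharmonic function on the complement of a finite set in a compact Riemann surface is constant. Hence $f$ is a positive constant.

Let $u\neq0$ be the value of $Y^{-1}\xi$ at the centre of the disc. Then $g_u\leq f$, with equality at the centre, so $g_u=f$ throughout the disc by the maximum principle. By \eqref{eq:square}, $\xi=Yu$ throughout the disc. It follows that
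\[ \bar\tau u=\tau u-2i\xi \]
is both antiholomorphic and holomorphic. Thus $\tau\bar u$ is constant on an uncountable subset of $\pi^{-1}(V)$, contrary to Lemma~\ref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{height}]
By Lemma~\ref{ample}, there is an $m\geq1$ such that
\[ \Sym^m\omega\otimes(\det\omega)^{-1}\otimes\cO(-S) \]
is generated by global sections on $\ov C_\bC$, and hence on $\ov C$. Fix generating sections $\phi_1,\dots,\phi_r$ over $k$. After multiplication by a positive integer, they extend to sections of $\Sym^m\omega\otimes(\det\omega)^{-1}$ over $\cC$.

At a complex point, view the elements of $\Sym^m\omega$ as polynomials on $\cL$, and give them the supremum norm on the unit ball. The $\phi_j$ vanish along $S$, and $(\det\omega)^{-1}=\det\cL$. So Lemma~\ref{growth} shows that their norms tend to $0$ at $S$. By compactness, there is a constant $B$ such that $\norm{\phi_j}\leq B$ on $C(\bC)$, for all $j$ and all embeddings of $k$.

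Now let $s\in V(\Qbar)$, choose $t\in C(\Qbar)$ above it, and put $A=\cG_t$. Let $\iota\colon E\to A$ be the inclusion of an elliptic curve of degree $n$. Choose a number field $K\supset k$ over which $t$ and $E$ are defined and $E$ is semistable. By properness, $t$ extends to a morphism $\Spec\cO_K\to\cC$. The semiabelian scheme $t^*\cG$ is the identity component of the N\'eron model of $A$ \cite[section~7.4, Proposition~3]{BLR90}, so $t^*\omega=\omega_A$. The N\'eron mapping property gives a map of $\cO_K$-modules
\[ \iota^*\colon\omega_A\to\omega_E. \]
It is surjective after tensoring with $K$, and has operator norm $\sqrt n$ at every complex embedding.

The elements $\phi_j(t)$ span $\Sym^m\omega_A\otimes(\det\omega_A)^{-1}\otimes K$. Hence, under $\Sym^m\iota^*\otimes1$, at least one of them has a non-zero image
\[ \phi\in\omega_E^{\otimes m}\otimes(\det\omega_A)^{-1}. \]
This satisfies $\norm\phi_\sigma\leq Bn^{m/2}$ for every $\sigma\colon K\to\bC$. Using $\phi$ in \eqref{eq:degree}, we conclude that
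\[ m\,h_F(E)-h_F(A)\geq-\log B-\tfrac m2\log n.\qedhere \]
\end{proof}

\section{Galois orbits}\label{sec:galois}

We keep the notation $k$, $C$ and $\cG$ of section~\ref{sec:height}. The group $\Aut(\bC/k)$ preserves $V\cap\Sigma$ and the function $\Delta$, because conjugation changes neither the degree nor the endomorphism ring of an elliptic curve in $A_s$. Theorem~\ref{count} therefore gives, for every $\epsilon>0$ and all $s\in V\cap\Sigma$,
\begin{equation}\label{eq:upper}
\#\Aut(\bC/k)\cdot s\ll_\epsilon\Delta(s)^\epsilon.
\end{equation}
In particular $s$ is algebraic, and its orbit has $[k(s):k]$ elements. We now prove a bound in the opposite direction.

\begin{proposition}\label{orbits}
There is a $\delta>0$ such that $[k(s):k]\gg\Delta(s)^\delta$ for all $s\in V\cap\Sigma$.
\end{proposition}

The proof uses the isogeny theorem of Masser and W\"ustholz \cite{MW93}. An explicit version, including the dependence on the field degree, is \cite[Th\'eor\`eme~1.4]{GR14}.

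\begin{theorem}\label{mw}
There are absolute constants $c,\kappa>0$ with the following property. If $A$ and $A'$ are abelian surfaces over a number field $K$ which are isogenous over $K$, then there is an isogeny $A'\to A$ of degree at most $c\max\{[K:\bQ],h_F(A)\}^\kappa$.
\end{theorem}

As in \cite[section~2]{Ope26a}, we also use two classical estimates for an elliptic curve $E$ with CM by an order of discriminant $-D$:
\begin{equation}\label{eq:cm}
[\bQ(j(E)):\bQ]\gg D^{1/3},\qquad h_F(E)\leq O(\sqrt D).
\end{equation}
The degree of $j(E)$ is the class number of the order, so the first is Siegel's theorem \cite{Sie35} together with the class number formula for orders \cite[Theorem~7.24]{Cox13}. For the second, $j(E)$ is an algebraic integer whose conjugates have absolute value $O(e^{\pi\sqrt D})$ by \eqref{eq:theta}, and $12h_F(E)$ is at most the logarithmic Weil height of $j(E)$ plus a constant \cite[Proposition~2.1]{Sil86}.

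\begin{proof}[Proof of Proposition~\ref{orbits}]
Put $d=[k(s):k]$ and choose $t\in C(\Qbar)$ above $s$. Since $C\to V$ is finite, the field $K=k(t)$ satisfies $[K:\bQ]\ll d$. Let $E$ and $E'$ be the two elliptic curves in $A=\cG_t$, with $n$ and $D$ as in section~\ref{sec:param}. Only one of the curves has CM, so each is Galois stable and hence defined over $K$.

In particular $j(E)\in K$, and \eqref{eq:cm} gives $D\ll d^3$. By Theorem~\ref{height} and \eqref{eq:cm},
\[ \max\{[K:\bQ],h_F(A)\}\ll d^{3/2}+\log n. \]
The addition map $E\times E'\to A$ is an isogeny over $K$. So Lemma~\ref{minimal} and Theorem~\ref{mw} yield
\[ n^2\ll(d^{3/2}+\log n)^\kappa\ll d^{3\kappa/2}\,n. \]
Hence $n^2\ll d^{3\kappa}$, and we may take $\delta=1/\max\{3,3\kappa\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{orbits} and \eqref{eq:upper}, with $\epsilon=\delta/2$, give $\Delta(s)^\delta\ll\Delta(s)^{\delta/2}$ for all $s\in V\cap\Sigma$. Thus $\Delta$ is bounded on $V\cap\Sigma$, and this set is finite by Theorem~\ref{count}.
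\end{proof}

\begin{remark}
Theorem~\ref{count} holds for every complex Hodge generic curve, so \eqref{eq:upper} holds with any finitely generated field of definition in place of $k$. The last argument therefore also shows, for such curves, that a lower bound for Galois orbits by a positive power of $\Delta$ implies finiteness. This is the conditional result \cite[Theorem~1.2]{DO21}. Indeed, by Lemma~\ref{minimal} our $\Delta$ is the complexity called $\Delta'$ there, which is polynomially equivalent to the one in that theorem \cite[Lemma~3.6]{DO21}.
\end{remark}

\begin{thebibliography}{Ope26b}

\bibitem[And89]{And89}
Y.~Andr\'e, ``G-functions and geometry'', Aspects of Mathematics, E13, Vieweg, Braunschweig, 1989.

\bibitem[And92]{And92}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compos. Math. \textbf{82} (1992), 1--24.

\bibitem[BLR90]{BLR90}
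S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, ``N\'eron models'', Springer-Verlag, Berlin, 1990.

\bibitem[Bos96]{Bos96}
J.-B.~Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, S\'eminaire Bourbaki, Exp.~795, Ast\'erisque \textbf{237} (1996), 115--161.

\bibitem[CD17]{CD17}
F.~Catanese and M.~Dettweiler, \emph{Answer to a question by Fujita on variation of Hodge structures}, Adv. Stud. Pure Math. \textbf{74} (2017), 73--102.

\bibitem[Cox13]{Cox13}
D.~A.~Cox, ``Primes of the form $x^2+ny^2$'', second ed., Wiley, 2013.

\bibitem[DO21]{DO21}
C.~Daw and M.~Orr, \emph{Unlikely intersections with $E\times{}$CM curves in $\cA_2$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 1705--1745; arXiv:1902.10483.

\bibitem[DO23]{DO23}
C.~Daw and M.~Orr, \emph{The large Galois orbits conjecture under multiplicative degeneration}, arXiv:2306.13463.

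\bibitem[DR18]{DR18}
C.~Daw and J.~Ren, \emph{Applications of the hyperbolic Ax--Schanuel conjecture}, Compos. Math. \textbf{154} (2018), 1843--1888.

\bibitem[FC90]{FC90}
G.~Faltings and C.-L.~Chai, ``Degeneration of abelian varieties'', Springer-Verlag, Berlin, 1990.

\bibitem[Fuj78]{Fuj78}
T.~Fujita, \emph{The sheaf of relative canonical forms of a K\"ahler fiber space over a curve}, Proc. Japan Acad. Ser. A \textbf{54} (1978), 183--184.

\bibitem[GR14]{GR14}
\'E.~Gaudron and G.~R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. \textbf{163} (2014), 2057--2108.

\bibitem[Gri70]{Gri70}
P.~A.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[Har71]{Har71}
R.~Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem[HP12]{HP12}
P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. \textbf{148} (2012), 1--27.

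\bibitem[HP16]{HP16}
P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 813--858.

\bibitem[LMB00]{LMB00}
G.~Laumon and L.~Moret-Bailly, ``Champs alg\'ebriques'', Springer-Verlag, Berlin, 2000.

\bibitem[MPT19]{MPT19}
N.~Mok, J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann. of Math. (2) \textbf{189} (2019), 945--978.

\bibitem[MW93]{MW93}
D.~Masser and G.~W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. (2) \textbf{137} (1993), 459--472.

\bibitem[MZ20]{MZ20}
D.~Masser and U.~Zannier, \emph{Abelian varieties isogenous to no Jacobian}, Ann. of Math. (2) \textbf{191} (2020), 635--674.

\bibitem[Ope26a]{Ope26a}
OpenAI, \emph{The $E\times{}$CM component of Zilber--Pink for curves in $\cA_2$}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

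\bibitem[Ope26b]{Ope26b}
OpenAI, \emph{Elliptic squares and Zilber--Pink for curves in $\cA_2$}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[Ope26c]{Ope26c}
OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, 11 December 2026, as cited in arXiv:2612.22379.

\bibitem[PS13]{PS13}
Y.~Peterzil and S.~Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. \textbf{162} (2013), 731--765.

\bibitem[PT13]{PT13}
J.~Pila and J.~Tsimerman, \emph{The Andr\'e--Oort conjecture for the moduli space of abelian surfaces}, Compos. Math. \textbf{149} (2013), 204--216.

\bibitem[PW06]{PW06}
J.~Pila and A.~J.~Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem[Sie35]{Sie35}
C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

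\bibitem[Sil86]{Sil86}
J.~H.~Silverman, \emph{Heights and elliptic curves}, In: ``Arithmetic geometry'', G.~Cornell and J.~H.~Silverman (eds.), Springer-Verlag, New York, 1986, 253--265.

\end{thebibliography}

\end{document}
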